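\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\So}{\Sigma^\circ}

\begin{document}
\title[Area-Minimizing Matrix Schubert Varieties]{The Area-Minimizing Matrix Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real matrix Schubert variety is the set of $p\times q$ matrices whose upper left submatrices obey given rank bounds. A single bound gives a determinantal variety. We determine which of these cones are area-minimizing as integral currents and which are stable. We also prove that every minimal one whose singular set has codimension at least five is area-minimizing modulo $2$.\\

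\noindent{\it Keywords}: area-minimizing cone, stability, determinantal variety, matrix Schubert variety\\
{\it MSC}: 53A10, 49Q05, 14M12
\end{abstract}

\maketitle

\section{Introduction}
Matrix Schubert varieties are obtained by bounding the ranks of several submatrices at once. Let $M_{pq}\cong\R^{pq}$ be the space of real $p\times q$ matrices, with inner product $\langle X,Y\rangle=\tr(X^TY)$. Let $\omega\in M_{pq}$ be a partial permutation, that is, a matrix of zeros and ones with at most one $1$ in each row and column. The {\it matrix Schubert variety} $\Sigma_\omega$ consists of the matrices each of whose upper left submatrices has rank at most that of the same submatrix of $\omega$, see \cite{F}.

One calls $\omega$ {\it vexillary} if its standard extension to a permutation avoids the pattern $2143$. By \cite[\S\S3, 9]{F} the corresponding varieties are
\begin{equation}\label{ladder}
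\Sigma=\{x\in M_{pq}:\ \rank x_i\le r_i,\ i=1,\dots,d\},
\end{equation}
where $x_i$ is the upper left $p_i\times q_i$ submatrix of $x$, the sizes satisfy $p_1\ge\dots\ge p_d$ and $q_1\le\dots\le q_d$, and the numbers $k_i=q_i-r_i$, $l_i=p_i-r_i$ satisfy
$$0=:k_0<k_1<\dots<k_d,\qquad l_1>\dots>l_d>l_{d+1}:=0 .$$
Put
$$a_i=k_i-k_{i-1},\qquad b_i=l_i-l_{i+1},\qquad h_i=a_i+b_i,\qquad h=\min\{h_i: r_i>0\}.$$
If all $r_i$ vanish, then $\Sigma$ is a linear space and $h=\infty$. Otherwise $h\geq2$, and the singular set has codimension $h+1$ in $\Sigma$. The determinantal variety $\{\rank x\le r\}$ has $d=1$ and $h_1=p+q-2r$.

Bordemann, Choe and Hoppe \cite{BCH}, and independently Kozhasov \cite{K}, proved that determinantal varieties are minimal. Their minimizing properties are now completely known. Kerckhove and Lawlor \cite{KL} showed that they are area-minimizing for $h\ge4$ (modulo $2$ if $h$ is odd) and not for $h=2$. Cui, Jiao and Zhu \cite{CJZ} showed that they are area-minimizing modulo $2$ for $h=3$ and unstable for $h=2$. For several rank conditions, Lee, Park and Yeon \cite{LPY1,LPY2} proved that {\it the regular part of $\Sigma_\omega$ is minimal if and only if $\omega$ is vexillary}, and they asked in \cite{LPY2} which of these varieties are area-minimizing. We answer this question for integral currents, and modulo $2$ for every value of $h$ except $3$. Stability will refer to normal variations with compact support in the regular part.

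\begin{theorem}\label{main}
Let $\Sigma_\omega\subset M_{pq}$ be a real matrix Schubert variety.
\begin{enumerate}
\item[(i)] If $\omega$ is vexillary and $h\ge4$, then $\Sigma_\omega$ is area-minimizing modulo $2$. Its intersection with a ball about the origin is the only minimizer with that boundary.
\item[(ii)] $\Sigma_\omega$ is a stable minimal cone if and only if $\omega$ is vexillary and $h\ge3$.
\item[(iii)] $\Sigma_\omega$ can be oriented as an area-minimizing integral current without boundary if and only if $\omega$ is vexillary and $h_i\in\{4,6,8,\dots\}$ for all $i$ with $r_i>0$.
\end{enumerate}
\end{theorem}

\noindent For example, the $5\times7$ matrices of rank at most $3$ whose first three columns have rank at most $1$ form an area-minimizing cone of dimension $23$ in $\R^{35}$. We do not decide in general whether the stable, non-orientable cones with $h=3$ and $d\geq2$ minimize modulo $2$, see Section 6.

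\section{Parametric Formulas}
\noindent From now on $\Sigma$ is given by (\ref{ladder}) and some $r_i$ is positive, the linear case being trivial. We write $|X|$ for the Euclidean norm of a matrix and $\|X\|$ for its operator norm. A subspace and the orthogonal projection onto it are denoted by the same letter. For $F\subset\R^p$ and $E\subset\R^q$, $F\otimes E$ is the span of the matrices $fe^T$ with $f\in F$, $e\in E$.

Let $W_i=\R^{p_i}\subset\R^p$ and $V_i=\R^{q_i}\subset\R^q$, and regard $x_i$ as $W_ixV_i\in M_{pq}$. Set $K_i=V_i\cap\ker x_i$ and $L_i=W_i\cap\ker x_i^T$. For every matrix $x$,
$$0=:K_0\subset K_1\subset\dots\subset K_{d+1}:=\R^q,\qquad
\R^p=:L_0\supset L_1\supset\dots\supset L_{d+1}:=0 .$$

The graph of $x$ meets $V_i\oplus W_i^\perp$ in a copy of $K_i$, and the spaces $V_i\oplus W_i^\perp$ form a flag. So our rank conditions are Schubert conditions in a chart of the Grassmannian of $q$-planes in $\R^{q+p}$, and the standard description of Schubert varieties gives the following. Let $r_i'\ge0$, and suppose that $k_i'=q_i-r_i'\geq0$ is nondecreasing and $l_i'=p_i-r_i'\geq0$ is nonincreasing in $i$. Then
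\begin{equation}\label{strata}
\{x:\ \rank x_i=r_i'\text{ for all }i\}
\end{equation}
is a nonempty manifold, dense in $\{x:\rank x_i\le r_i'\text{ for all }i\}$. Its codimension is the area of the union of the rectangles $[0,l_i']\times[0,k_i']$.

Let $\So$ be the stratum with $r_i'=r_i$. It has codimension $\sum a_il_i$, and we call its dimension $n$. Lowering $r_i$ by one adds $h_i+1$ to the area, so $\Sigma\setminus\So$ has dimension $n-h-1\le n-3$. Hence $\Sigma$ is a cycle modulo $2$, and it is an integral cycle if $\So$ is oriented.

On $\So$ put $A_i=K_i\ominus K_{i-1}$ for $1\le i\le d+1$, and $B_j=L_j\ominus L_{j+1}$ for $0\le j\le d$. For $1\le i\le d$ the spaces $A_i$, $B_i$ have dimensions $a_i$, $b_i$. A tangent vector $Z$ satisfies $L_iZK_i=0$ for $1\le i\le d$. By counting dimensions,
\begin{equation}\label{TN}
N_x\So=\bigoplus_{1\le i\le j\le d}B_j\otimes A_i,\qquad
T_x\So=\bigoplus_{j<i}B_j\otimes A_i=\bigoplus_{i=1}^{d+1}T_i,
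\end{equation}
where $T_i=L_i^\perp\otimes A_i$. We compute traces in an {\it adapted} orthonormal basis, consisting of matrices $fe^T$ with $f\in B_j$ and $e\in A_i$ (cp.\ \cite[Lemma 3.2]{LPY2}). Transposition turns $\Sigma$ into a variety of the same kind. It exchanges $K,A,a$ with $L,B,b$ and reverses the order of the indices.

For $1\le i\le d$, let $\sigma_{i1},\dots,\sigma_{ir_i}$ be the nonzero singular values of $x_i$, and let $D_i$ be their product. Let $\sigma=\min_{i,\alpha}\sigma_{i\alpha}$. Let $G_i$ be the Moore--Penrose inverse of $x_i$, and put $H_i=G_i^T$. Since $H_i=L_i^\perp H_iK_i^\perp$, it is a tangent vector, and it is the gradient of $\log D_i$ on $\So$. The usual rules for differentiating a pseudo-inverse of constant rank \cite{GP} read, for tangent $Z$,
\begin{gather}
\partial_ZK_i=-G_iZK_i-K_iZ^TH_i,\qquad \partial_ZL_i=-L_iZG_i-H_iZ^TL_i,\label{dKL}\\
\partial_ZH_i=-H_iZ^TH_i+L_iZG_iH_i+H_iG_iZK_i .\notag
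\end{gather}
In particular
\begin{equation}\label{hess}
\langle\partial_ZH_i,Z\rangle=-\tr\big((G_iZ)^2\big)+|L_iZG_i|^2+|G_iZK_i|^2 .
\end{equation}

The different pseudo-inverses are compatible:
\begin{equation}\label{compat}
H_iK_j^\perp=L_i^\perp H_j=:H_{ij}=:H_{ji}\qquad(i\le j).
\end{equation}
To see this, we check that $K_j^\perp G_if=G_jL_i^\perp f$. Both sides vanish for $f\in L_i$. If $f\perp L_i$, then $v=G_if\in V_i$ satisfies $W_ixv=W_if$. Hence $x_jv=W_jf$, and applying $G_j$ gives $K_j^\perp v=G_jf$.

In terms of the commuting orthogonal projections $Q_iZ=L_i^\perp ZK_i^\perp$, equation (\ref{compat}) says that $H_{ij}=Q_iH_j=Q_jH_i$. We put
$$g_{ij}=\langle H_i,H_j\rangle=|H_{ij}|^2,\qquad g_i=g_{ii}=\sum_\alpha\sigma_{i\alpha}^{-2}.$$
Then $0\le g_{ij}\le\min(g_{im},g_{mj})$ for $i\le m\le j$.

Now sum (\ref{hess}) over an adapted basis. The first term gives $-g_i$. The second gives $|H_ie|^2$ for each pair $f\in B_j$, $e\perp K_j$ with $j\ge i$, and the third is its transpose. Thus
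\begin{equation}\label{div}
\dv H_i=-g_i+\sum_{j\ge i}b_jg_{ij}+\sum_{j\le i}a_jg_{ij}.
\end{equation}
For $X=H_i+H_{i+1}+\dots+H_j$, a term $g_{ms}$ with $i\le m<s\le j$ has coefficient $a_m+b_s\ge2$ in $\dv X$ and coefficient $2$ in $|X|^2$. Therefore
\begin{equation}\label{hardy}
\dv X-|X|^2\ge\sum_{m=i}^j(h_m-2)g_m .
\end{equation}

Finally we compute the shape operator $S_\nu$ of a normal vector $\nu$. Differentiating $L_i\dot xK_i=0$ along a curve with $\dot x=Z$ gives $L_i\ddot xK_i=2L_iZG_iZK_i$. So $\langle S_\nu Z,Z\rangle=2\sum_i\langle ZG_iZ,\nu A_i\rangle$, that is,
\begin{equation}\label{shape}
S_\nu=R+R^*,\qquad R=\sum_{i=1}^dR_i,\qquad R_iZ=H_iZ^T\nu A_i .
\end{equation}
Here $R_i$ vanishes on $T_1\oplus\dots\oplus T_i$ and takes values in $T_i$. Hence $R$ is strictly block triangular and $\tr S_\nu=0$, which recovers the minimality proved in \cite{LPY2}. The Hilbert--Schmidt norm of $S_\nu$ is given by
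\begin{equation}\label{HS}
|S_\nu|^2=2\sum_i|R_i|^2=2\sum_{i\le j}g_{ij}|B_j\nu A_i|^2 .
\end{equation}
In $\langle RZ,Z'\rangle=\sum_{i\le j}\langle B_jZG_iZ'A_i,\nu\rangle$ we have $B_jZ=B_jZK_j^\perp$ and $Z'A_i=L_i^\perp Z'A_i$. By (\ref{compat}) we may therefore replace $G_i$ by $G_j$. This gives
\begin{equation}\label{adjoint}
R^*Z=\sum_{j=1}^dB_j\nu Z^TH_j ,
\end{equation}
so transposition exchanges $R$ and $R^*$.

\section{Geometric Proof of Area Minimization}
\noindent We construct an area-decreasing retraction onto $\So$, following the strategy of Lawlor \cite{L} and Kerckhove--Lawlor \cite{KL}. For $d=1$ its fibres are essentially the slices of \cite{KL}. For $d>1$ the submatrices cannot be diagonalized simultaneously, so we first need a substitute for the singular value decomposition. This will be Theorem \ref{near}, which extends the Eckart--Young theorem \cite{EY} to $\Sigma$.

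\begin{lemma}\label{columns}
Let $Z\in M_{pq}$ and let $e_1,\dots,e_q$ be an orthonormal basis of $\R^q$. Let $m_j$ be the maximum of $|Ze_j\wedge Zv|$ over $v\in{\rm span}(e_{j+1},\dots,e_q)$ with $|v|\le1$. Then
$$\sum_jm_j^2\le\|Z\|^2\big(|Z|^2-\|Z\|^2\big).$$
\end{lemma}

\begin{proof}
For a positive semidefinite matrix $M$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ put $F(M)=\lambda_1(\tr M-\lambda_1)$. Let $M_j=\sum_{s>j}Ze_s(Ze_s)^T$. The right hand side is $F(M_0)$, and $F(M_q)=0$. So it suffices to prove $F(M_{j-1})-F(M_j)\ge m_j^2$.

We may assume $Ze_j\ne0$. Put $c=Ze_j/|Ze_j|$. Then $m_j^2=|Ze_j|^2\,\xi^TM_j\xi$ for some unit vector $\xi\perp c$. The path $M(u)=M_j+ucc^T$, $0\le u\le|Ze_j|^2$, joins $M_j$ to $M_{j-1}$. Along it $\lambda_1$ is Lipschitz, and almost everywhere $\lambda_1'=\kappa:=(f\cdot c)^2$, where $f$ is a unit eigenvector for $\lambda_1$. Since $(f\cdot\xi)^2\le1-\kappa$,
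$$\frac{d}{du}F(M)=\kappa(\tr M-\lambda_1)+(1-\kappa)\lambda_1\ge\kappa\lambda_2+(1-\kappa)\lambda_1\ge\xi^TM\xi=\xi^TM_j\xi .$$
Integration in $u$ finishes the proof.
\end{proof}

\begin{theorem}\label{near}
Let $x\in\So$, $\nu\in N_x\So$ and $\sigma=\sigma(x)$. For every $x'\in\Sigma$,
\begin{equation}\label{EY}
|x+\nu-x'|^2\ge|\nu|^2+\big(1-|\nu|^2/\sigma^2\big)\|x'-x\|^2 .
\end{equation}
In particular, if $|\nu|<\sigma$, then $x$ is the only point of $\Sigma$ nearest to $x+\nu$. Moreover, for every $Z\in T_x\So$,
\begin{equation}\label{coercive}
\langle(I-S_\nu)Z,Z\rangle\ge\big(1-|\nu|^2/\sigma^2\big)\|Z\|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $Z=x'-x$, and let $Z^\perp$ be its normal component at $x$. Choose $e_1,\dots,e_q$ by listing orthonormal bases of $A_1,\dots,A_{d+1}$ in this order. For $e=e_j\in A_i$ we have $Z^\perp e=L_iZe$. We claim that
$$\sigma|L_iZe|\le m_j .$$

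We may assume $i\le d$ and $x_i'e\ne0$, since otherwise $L_iZe=0$. The space $\R e\oplus(V_i\ominus K_i)$ has dimension $r_i+1$. So $x_i'$ annihilates a vector $k=\cos\theta\,e+\sin\theta\,v$, where $v$ is a unit vector of $V_i\ominus K_i$. Note that $v$ lies in the span of $e_{j+1},\dots,e_q$. From $W_iZk=-\sin\theta\,x_iv$ we get
$$L_iZk=0,\qquad|Zk|\ge\sigma|\sin\theta| .$$
Put $k'=-\sin\theta\,e+\cos\theta\,v$, so that $e=\cos\theta\,k-\sin\theta\,k'$. Then
$$m_j\ge|Ze\wedge Zv|=|Zk\wedge Zk'|\ge|Zk|\,|L_iZk'|\ge\sigma|\sin\theta|\,|L_iZk'|=\sigma|L_iZe|,$$
as claimed.

By Lemma \ref{columns},
$$2\langle Z,\nu\rangle\le2\frac{|\nu|}{\sigma}\|Z\|\sqrt{|Z|^2-\|Z\|^2}\le\frac{|\nu|^2}{\sigma^2}\|Z\|^2+|Z|^2-\|Z\|^2 ,$$
which is (\ref{EY}). Its second order term, as $x'$ tends to $x$ along a curve in $\So$, is (\ref{coercive}).
\end{proof}

Next we bound the Jacobian of the map $(x,\nu)\mapsto x+\nu$. Define
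$$\eta_+=\sum_{i<j}|\nu A_i|^2g_j,\qquad\eta_-=\sum_{j<i}|B_i\nu|^2g_j,\qquad\eta=\max(\eta_+,\eta_-),$$
with indices in $\{1,\dots,d\}$. Transposition exchanges $\eta_+$ and $\eta_-$.

\begin{lemma}\label{det}
If $t=|\nu|<\sigma$, then
$$\det(I-S_\nu)\ge\exp(\eta)\prod_{i,\alpha}\big(1-t^2/\sigma_{i\alpha}^2\big).$$
\end{lemma}

\begin{proof}
Put $t_i^2=\sum_{j\ge i}|\nu A_j|^2$, and let $C_i$ be the compression of $I-S_\nu$ to $T_i\oplus\dots\oplus T_{d+1}$. Thus $C_1=I-S_\nu$ and $C_{d+1}=I$. By (\ref{shape}), $C_{i+1}$ depends only on $\nu K_i^\perp$, which has norm $t_{i+1}$. So (\ref{coercive}) shows that $C_{i+1}$ is positive definite and that
\begin{equation}\label{Ci}
t_i^2\langle C_{i+1}Z,Z\rangle\ge t_i^2\big(1-t_{i+1}^2/\sigma^2\big)\|Z\|^2\ge|\nu A_i|^2\|Z\|^2 .
\end{equation}
Taking a Schur complement, $\det C_i=\det C_{i+1}\cdot\det(I-R_iC_{i+1}^{-1}R_i^*)$. We claim that
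\begin{equation}\label{block}
\det(I-R_iC_{i+1}^{-1}R_i^*)\ge\prod_\alpha\big(1-t_i^2/\sigma_{i\alpha}^2\big).
\end{equation}

We may assume $\nu A_i\ne0$. Write $R_iZ=H_i\,\rho Z$, where $\rho Z=Z^T\nu A_i\in\R^q\otimes A_i$. On $\R^q\otimes A_i$ let $P=t_i^{-2}\rho C_{i+1}^{-1}\rho^*$, and let $\Lambda$ be left multiplication by $t_i^2G_iH_i$. Then $0\le\Lambda<I$, and the determinant in (\ref{block}) equals $\det(I-P^{1/2}\Lambda P^{1/2})$. By (\ref{Ci}),
$$\langle Pc,c\rangle=\sup_Z\frac{\langle\rho Z,c\rangle^2}{t_i^2\langle C_{i+1}Z,Z\rangle}\le\sup_Z\frac{\langle\nu A_i,Zc\rangle^2}{|\nu A_i|^2\|Z\|^2}.$$
Hence $0\le P\le I$. For $c=ve^T$, with unit vectors $v\in\R^q$ and $e\in A_i$, the last quotient is at most $|\nu e|^2/|\nu A_i|^2$. Summing over an orthonormal basis of $A_i$ gives
\begin{equation}\label{ptrace}
\sum_e\langle P(ve^T),ve^T\rangle\le1 .
\end{equation}

Let $\psi$ run through an orthonormal eigenbasis of $P^{1/2}\Lambda P^{1/2}$, and put $c=P^{1/2}\psi$, so that $|c|\le1$. The function $\log(1-s)$ is concave and vanishes at $0$. So Jensen's inequality gives $\log(1-\langle\Lambda c,c\rangle)\ge\langle\log(I-\Lambda)c,c\rangle$. Summing over $\psi$,
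$$\log\det(I-P^{1/2}\Lambda P^{1/2})\ge\tr\big(P\log(I-\Lambda)\big)\ge\sum_\alpha\log\big(1-t_i^2/\sigma_{i\alpha}^2\big),$$
where the last step is (\ref{ptrace}) for the eigenvectors $v$ of $G_iH_i$. This proves (\ref{block}).

Now $\log(1-t_i^2/\sigma_{i\alpha}^2)\ge\log(1-t^2/\sigma_{i\alpha}^2)+(t^2-t_i^2)/\sigma_{i\alpha}^2$, and $\sum_i(t^2-t_i^2)g_i=\eta_+$. This gives the lemma with $\eta_+$ in place of $\eta$. Transposition gives it with $\eta_-$.
\end{proof}

The retraction will move along the vector field $Y$, where
$$Y=\sum_{i=1}^dH_i,\qquad\Gamma=|Y|^2=\sum_{i,j}g_{ij}>0,\qquad\gamma=\sum_ig_i .$$

\begin{lemma}\label{field}
We have $\partial_Y\Gamma\le\Gamma^2$ and $|S_\nu Y|\le\frac23\sqrt{\eta\Gamma}$.
\end{lemma}

\begin{proof}
For $j\le i$ we have $L_iH_j=0$. For $j>i$, (\ref{compat}) gives $H_jG_i=H_jH_{ij}^T$ and $|L_iH_j|^2=g_j-g_{ij}$. Therefore
\begin{equation}\label{LYG}
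|L_iYG_i|\le\sum_{j>i}\sqrt{(g_j-g_{ij})\,g_{ij}} .
\end{equation}
By Cauchy--Schwarz, $|L_iYG_i|^2\le\gamma\sum_{j>i}g_{ij}$. Adding the transposed inequality and summing,
$$\sum_i\big(|L_iYG_i|^2+|G_iYK_i|^2\big)\le\gamma(\Gamma-\gamma).$$
Next let $E_i=Q_i(Y-H_i)$. Then
$$|E_i|^2=\sum_{j,m\ne i}|Q_iH_{jm}|^2\le\sum_{j\ne i}g_{ij}+\sum_{j,m\ne i,\ j\ne m}g_{jm}\le\Gamma-\gamma .$$
We have $\tr((G_iY)^2)=\tr((G_iH_i+G_iE_i)^2)$, and $G_iH_i$ is symmetric. For any square matrix $M$, the number $-\tr(M^2)$ is at most the squared norm of the skew part of $M$. So $-\tr((G_iY)^2)\le|G_iE_i|^2\le g_i(\Gamma-\gamma)$. Now (\ref{hess}) gives
$$\partial_Y\Gamma=2\sum_i\langle\partial_YH_i,Y\rangle\le4\gamma(\Gamma-\gamma)\le\Gamma^2 .$$

For the second assertion we use $9(g_j-g_{ij})g_{ij}\le g_j(g_j+3g_{ij})$, which is $(g_j-3g_{ij})^2\geq0$. Also $\sum_{j>i}(g_j+3g_{ij})\le\Gamma$, because $g_{i,i+1}\le g_i$ and $g_{ij}\le g_{i+1,j}$ for $j>i+1$. So (\ref{LYG}) and Cauchy--Schwarz give
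$$|L_iYG_i|^2\le\frac{\Gamma}{9}\sum_{j>i}g_j .$$
The vectors $R_iY=(L_iYG_i)^T\nu A_i$ are mutually orthogonal, and hence $|RY|^2\le\eta_+\Gamma/9$. By (\ref{adjoint}) and transposition, $|R^*Y|^2\le\eta_-\Gamma/9$.
\end{proof}

Let $\phi_\tau$ be the flow of $Y$ on $\So$. A flow line is real analytic, so the singular values and singular vectors of $x_i$ can be chosen analytic along it. Let $f$ and $e$ be unit left and right singular vectors for $\sigma_{i\alpha}$. By (\ref{compat}), $f^TH_je$ equals $|K_j^\perp e|^2/\sigma_{i\alpha}$ for $j\ge i$ and $|L_j^\perp f|^2/\sigma_{i\alpha}$ for $j\le i$. Hence
\begin{equation}\label{speed}
\frac{d}{d\tau}\sigma_{i\alpha}^2=2\sigma_{i\alpha}\,f^TYe\ge2 .
\end{equation}
Thus a forward flow line has bounded speed and cannot converge to a point of $\Sigma\setminus\So$. So $\phi_\tau$ is defined on all of $\So$ for $\tau\ge0$. We put
\begin{gather*}
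U=\{x+\nu:\ y\in\So,\ t\ge0,\ x=\phi_{t^2/2}(y),\ \nu\in N_x\So,\ |\nu|=t\},\\
\Pi(x+\nu)=y=\phi_{-|\nu|^2/2}(x).
\end{gather*}

\begin{theorem}\label{retraction}
The set $U$ is an open neighborhood of $\So$, and $\Pi:U\to\So$ is a smooth retraction. It is proper on the intersection of $U$ with any closed ball. If $h\ge4$, then its $n$-dimensional Jacobian $J\Pi$ equals $1$ on $\So$ and is less than $1$ on $U\setminus\So$.
\end{theorem}

\begin{proof}
The pairs $(x,\nu)$ for which $\phi_{-|\nu|^2/2}(x)$ is defined form an open subset of the normal bundle. They satisfy $|\nu|<\sigma(x)$ by (\ref{speed}). By Theorem \ref{near}, the map $(x,\nu)\mapsto x+\nu$ is an injective local diffeomorphism on this set. So $U$ is open, and $\Pi$ is well defined and smooth.

If $x+\nu$ lies in a given ball, then $t={\rm dist}(x+\nu,\Sigma)$ is bounded. If moreover $y$ lies in a compact subset of $\So$, then $(y,t,x,\nu)$ ranges over a compact set. This proves properness.

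At $z=x+\nu$ the tangential part of $dz$ is $dz^\top=(I-S_\nu)dx$, and $d(t^2/2)=\langle\nu,dz\rangle$. Hence
$$d\Pi=d\phi_{-t^2/2}\circ(I-S_\nu)^{-1}\big(dz^\top-\langle\nu,dz\rangle\,(I-S_\nu)Y\big),$$
and so
\begin{equation}\label{jac}
J\Pi=\frac{J\phi_{-t^2/2}(x)}{\det(I-S_\nu)}\sqrt{1+t^2|(I-S_\nu)Y|^2}.
\end{equation}

Let $h\ge4$. Then $\dv Y\ge\Gamma+2\gamma$ by (\ref{hardy}), since $g_m=0$ when $r_m=0$. In what follows $\Gamma$ and $\sigma_{i\alpha}$ without an argument are evaluated at $x$. By Lemma \ref{field} and (\ref{speed}),
$$\Gamma(\phi_{-\tau}x)\ge\frac{\Gamma}{1+\tau\Gamma},\qquad\gamma(\phi_{-\tau}x)\ge\sum_{i,\alpha}\frac1{\sigma_{i\alpha}^2-2\tau}.$$
With $u=t^2\Gamma$, Liouville's formula gives
$$J\phi_{-t^2/2}(x)=\exp\Big(-\int_0^{t^2/2}\dv Y(\phi_{-\tau}x)\,d\tau\Big)\le\frac1{1+u/2}\prod_{i,\alpha}\big(1-t^2/\sigma_{i\alpha}^2\big).$$
In (\ref{jac}) this product cancels against the one in Lemma \ref{det}. Using Lemma \ref{field} again, we obtain
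$$(J\Pi)^2\le\frac{1+u\big(1+\frac23\sqrt\eta\big)^2}{(1+u/2)^2\exp(2\eta)}
\le\frac{1+u+\frac43u\sqrt\eta+\frac49u\eta}{1+u+\frac14u^2+2\eta+2u\eta}.$$
Since $\frac43u\sqrt\eta\le\frac29u^2+2\eta$, the last quotient is less than $1$ whenever $t>0$. For $t=0$, (\ref{jac}) gives $J\Pi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Let $\Theta_0$ be the chain modulo $2$ carried by the part of $\Sigma$ in a ball about the origin. Let $\Theta$ be a compactly supported rectifiable chain with the same boundary. Then $\Theta-\Theta_0=\partial\Omega$, where $\Omega$ is the cone over $\Theta-\Theta_0$.

Restrict these chains to the open set $U$. There $\Pi$ is proper on their supports, so $\Pi_\#$ is defined and commutes with $\partial$ (see \cite[4.1.14, 4.2.26]{Fe}). We have $\Pi_\#(\Omega|_U)=0$, because $\So$ has dimension $n$. Thus $\Pi_\#(\Theta|_U)=\Theta_0|_{\So}$. As $\Sigma\setminus\So$ is $\mathcal H^n$-null, the masses satisfy
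$$\mathbf M(\Theta_0)\le\int_UJ\Pi\,d\|\Theta\|\le\mathbf M(\Theta).$$
If equality holds, then $\|\Theta\|$ is concentrated on $\So$, and so $\Theta=\Pi_\#(\Theta|_U)=\Theta_0$. When $\So$ is oriented, the same proof applies with integer coefficients.
\end{proof}

\section{Variational Proof of Stability}
\noindent Let $h\ge3$, and let $\nu$ be a normal field with compact support in $\So$. The second variation of area is $\int(|\nabla^\perp\nu|^2-|S_\nu|^2)$. For $i\le j$ put
$$\nu_{ji}=B_j\nu A_i,\qquad\mathcal D_{ji}=\sum_Z|B_j(\partial_Z\nu)A_i|^2,$$
where $Z$ runs through an orthonormal tangent basis. Then $|\nabla^\perp\nu|^2=\sum_{i\le j}\mathcal D_{ji}$. By (\ref{HS}), stability follows from the next theorem.

\begin{theorem}\label{stable}
If $h\ge3$, then $\int\mathcal D_{ji}\ge2\int g_{ij}|\nu_{ji}|^2$ for all $1\le i\le j\le d$.
\end{theorem}

\begin{proof}
Let $X=H_i+\dots+H_j$. By (\ref{dKL}), $A_i$ and $B_j$ are constant along $X$. So $|\partial_X\nu_{ji}|^2\le|X|^2\mathcal D_{ji}$, and
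$$\int\dv X\,|\nu_{ji}|^2=-2\int\langle\nu_{ji},\partial_X\nu_{ji}\rangle\le\int\big(\mathcal D_{ji}+|X|^2|\nu_{ji}|^2\big).$$
Since $g_{ij}\le\min(g_i,g_j)$, inequality (\ref{hardy}) now gives the assertion unless $i=j$, $r_i>0$ and $h_i=3$. In that case we may assume, by transposition, that $a_i=1$ and $b_i=2$.

{\it A flat foliation.} Consider the tangent distribution $\mathcal E=L_{i+1}^\perp\otimes K_i^\perp$. By (\ref{dKL}), the spaces $K_1,\dots,K_i$ and $L_{i+1},\dots,L_d$ are constant along $\mathcal E$. Also $x+\mathcal E_x\subset\Sigma$. So $\mathcal E$ defines a foliation whose leaves are open subsets of affine spaces. Let $\dv_{\mathcal E}$, $\nabla_{\mathcal E}$, $\Delta_{\mathcal E}$ be the Euclidean operators on the leaves, and put
$$w=\prod_{m\le i}D_m^{a_m}\prod_{m>i}D_m^{b_m},\qquad d\mu=w^{-1}d\mathcal H^n .$$

For a constant matrix $C$, the field $Z=L_{i+1}^\perp CK_i^\perp$ is constant on each leaf. Take an adapted basis vector $fe^T$. By (\ref{dKL}), the number $\langle\partial_{fe^T}Z,fe^T\rangle$ equals $\langle H_{i+1}e,Ze\rangle$ if $f\in L_{i+1}$. It equals $\langle G_if,Z^Tf\rangle$ if $e\in K_i$, and it vanishes otherwise. Summing and using (\ref{compat}),
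$$\dv Z=\sum_{m>i}b_m\langle H_m,Z\rangle+\sum_{m\le i}a_m\langle H_m,Z\rangle=\partial_Z\log w .$$
These fields span $\mathcal E$, so $\dv Z=\dv_{\mathcal E}Z+\partial_Z\log w$ for every section $Z$ of $\mathcal E$. If $Z$ has compact support, it follows that
\begin{equation}\label{parts}
\int\dv_{\mathcal E}Z\,d\mu=0 .
\end{equation}

Summing (\ref{hess}) over an adapted basis of $\mathcal E$ gives
$$\Delta_{\mathcal E}\log D_m=\begin{cases}(l_m-l_{i+1}-1)\,g_{mi},&m\le i,\\(k_m-k_i-1)\,g_{i+1,m},&m>i.\end{cases}$$
All of these are nonnegative. Moreover $H_i\in\mathcal E$ and $\partial_{H_i}\log w\ge g_i=|H_i|^2$. Therefore
\begin{equation}\label{leaf}
\dv_{\mathcal E}H_i=g_i,\qquad\Delta_{\mathcal E}\log w\ge g_i,\qquad|\nabla_{\mathcal E}\log w|^2\ge g_i .
\end{equation}

{\it The contribution of the weight.} Let $a$ be a unit vector spanning $A_i$, and put $z=B_i\nu a$ and $y=\sqrt w\,z$. The sign of $a$ is irrelevant, because all integrands and tangent fields below are quadratic in $y$. For $Z\in\mathcal E$ the vector $(\partial_ZB_i)\nu a=(\partial_ZL_i)\nu a$ lies in $L_i^\perp$, since $\nu a\in L_i$. Hence $B_i\partial_Zz=B_i(\partial_Z\nu)a$.

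We have $\mathcal E=(L_i^\perp\otimes K_i^\perp)\oplus(B_i\otimes K_i^\perp)$. Let $\mathcal D'$ and $\mathcal D''$ be the sums of $|B_i\partial_Zy|^2$ over orthonormal bases of the first and the second summand. Expand $w|B_i\partial_Zz|^2=|B_i\partial_Zy-\frac12y\,\partial_Z\log w|^2$ and integrate the mixed term by (\ref{parts}). With (\ref{leaf}) this gives
\begin{equation}\label{s1}
\begin{split}
\int\mathcal D_{ii}\,d\mathcal H^n&\ge\int\Big(\mathcal D'+\mathcal D''+\big(\tfrac12\Delta_{\mathcal E}\log w+\tfrac14|\nabla_{\mathcal E}\log w|^2\big)|y|^2\Big)d\mu\\
&\ge\int\big(\mathcal D'+\mathcal D''+\tfrac34g_i|y|^2\big)d\mu .
\end{split}
\end{equation}

{\it The contribution of $\mathcal D'$.} By (\ref{parts}) and (\ref{leaf}),
\begin{equation}\label{radial}
\int g_i|y|^2d\mu=-\int\partial_{H_i}|y|^2d\mu .
\end{equation}
As $H_i\in L_i^\perp\otimes K_i^\perp$, the right hand side is at most $2\int\sqrt{g_i\mathcal D'}\,|y|\,d\mu$. By Cauchy--Schwarz,
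\begin{equation}\label{s2}
\int\mathcal D'd\mu\ge\frac14\int g_i|y|^2d\mu .
\end{equation}

{\it The contribution of $\mathcal D''$.} For $e\in K_i^\perp$ define an endomorphism $M_e$ of $L_{i+1}^\perp=B_i\oplus L_i^\perp$ by $M_ef=\partial_{fe^T}y$. Differentiating $L_iy=y$ gives $L_i^\perp M_ef=-(f\cdot y)H_ie$. So
$$M_e=\begin{pmatrix}N_e&*\\-H_ie\,y^T&0\end{pmatrix}$$
with a $2\times2$ block $N_e$. Let $e$ run through an orthonormal basis of $K_i^\perp$. The section
$$Z=\sum_e\big((\tr M_e)y-M_ey\big)e^T$$
of $\mathcal E$ does not depend on this basis, which we may take to be constant on a given leaf. The second derivatives of $y$ cancel in its divergence, and we find
$$\dv_{\mathcal E}Z=\sum_e\big((\tr M_e)^2-\tr(M_e^2)\big)=2\sum_e\det N_e+\partial_{H_i}|y|^2 .$$
Since $\mathcal D''=\sum_e|N_e|^2\ge2\sum_e\det N_e$, equations (\ref{parts}) and (\ref{radial}) give
\begin{equation}\label{s3}
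\int\mathcal D''d\mu\ge\int g_i|y|^2d\mu .
\end{equation}

The constants in (\ref{s1}), (\ref{s2}) and (\ref{s3}) add up to $2$, and $|y|^2d\mu=|\nu_{ii}|^2d\mathcal H^n$.
\end{proof}

\section{Blow-up Proof of the Converses}
\noindent The obstructions to stability and to orientability are both visible at the generic singular points. For $d=1$ this argument is in \cite{KL} and \cite[\S4]{CJZ}.

\begin{lemma}\label{model}
Let $r_i>0$, and let $C$ be the cone of $(b_i+1)\times(a_i+1)$ matrices of rank at most one. Let $\bar x$ lie in the nonempty stratum {\rm(\ref{strata})} with $r_i'=r_i-1$ and $r_j'=r_j$ for $j\ne i$. Then, for some $m$, there is a smooth embedding $\Psi$ into $M_{pq}$ of a neighborhood of $0$ in $M_{b_i+1,a_i+1}\times\R^m$, with $\Psi(0)=\bar x$ and $d\Psi_0$ isometric. Near $\bar x$ it identifies $C\times\R^m$ with $\Sigma$ and $(C\setminus0)\times\R^m$ with $\So$.
\end{lemma}

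\begin{proof}
Near $\bar x$, the variety $\Sigma$ lies in the manifold $\Sigma'=\{x:\rank x_j=r_j\text{ for }j\ne i\}$. At $\bar x$, the spaces $\bar A=K_i\ominus K_{i-1}$ and $\bar B=L_i\ominus L_{i+1}$ have dimensions $a_i+1$ and $b_i+1$. The space $\bar B\otimes\bar A$ is orthogonal to $L_j\otimes K_j$ for $j\ne i$, so it lies in $T_{\bar x}\Sigma'$.

For $x\in\Sigma'$ near $\bar x$, write $x_i:V_i\ominus K_{i-1}\to W_i\ominus L_{i+1}$ in smooth orthonormal frames. Choose them so that the matrix at $\bar x$ consists of an invertible block of size $r_i-1$ and zeros. Let $s(x)\in\bar B\otimes\bar A$ be the Schur complement of this block. Then
$$\rank x_i=r_i-1+\rank s(x),\qquad ds_{\bar x}(Z)=\bar BZ\bar A .$$
Let $\pi$ be the projection onto $\R^m:=T_{\bar x}\Sigma'\ominus(\bar B\otimes\bar A)$. The map $x\mapsto s(x)+\pi(x-\bar x)$ from $\Sigma'$ to $T_{\bar x}\Sigma'$ has the identity as its differential at $\bar x$. Its local inverse is $\Psi$.
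\end{proof}

\noindent Such points $\bar x$ are singular, and they are dense in $\Sigma\setminus\So$. So $\So$ is exactly the regular part of $\Sigma$.

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
If $\omega$ is not vexillary, then $\Sigma_\omega$ is not minimal \cite[Theorem 4.1]{LPY1}. If it is vexillary and $h\ge3$, then $\Sigma$ is stable by Theorem \ref{stable}.

Suppose that $r_i>0$ and $a_i=b_i=1$. Then $C\subset\R^4$ is the cone over the Clifford torus, and $|S_\nu|^2=2|\nu|^2/|x|^2$ on it by (\ref{HS}). For a radial function $\varphi$ its second variation is a positive multiple of
$$\int_0^\infty\big(\varphi'^2-2\varphi^2/s^2\big)s^2ds .$$
This takes negative values on $C_c^\infty(0,\infty)$, since the best Hardy constant in dimension three is $\frac14$. Multiplying by a slowly varying cutoff on $\R^m$, we obtain a compactly supported normal field on $(C\setminus0)\times\R^m$ with negative second variation.

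As $\varepsilon\to0$, the maps $\varepsilon^{-1}(\Psi(\varepsilon\,\cdot)-\bar x)$ converge smoothly on compact sets to $d\Psi_0$. Transplant the field to $\varepsilon^{-1}(\So-\bar x)$ and take its normal part. For small $\varepsilon$ its second variation is still negative. Hence $\Sigma$ is unstable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
Suppose that $\Sigma_\omega$ is an area-minimizing integral cycle. Then it is stable, so $\omega$ is vexillary and $h\ge3$. By the constancy theorem $\So$ is orientable. By Lemma \ref{model}, so is
$$C\setminus0\cong(0,\infty)\times(S^{a_i}\times S^{b_i})/\pm1$$
whenever $r_i>0$. This forces $a_i+b_i$ to be even.

Conversely, suppose that $h_i$ is even and at least $4$ whenever $r_i>0$. Over $\So$, the matrix $x_i$ is a bundle isomorphism $V_i\ominus K_i\to W_i\ominus L_i$. So the first Stiefel--Whitney classes satisfy $w_1(K_i)=w_1(L_i)$, and they vanish if $r_i=0$. From $N\So=\bigoplus_iL_i\otimes A_i$ we get
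$$w_1(N\So)=\sum_{i=1}^d\Big(a_i\,w_1(L_i)+l_i\big(w_1(K_i)+w_1(K_{i-1})\big)\Big)=\sum_{i=1}^dh_i\,w_1(K_i)=0 .$$
Thus $\So$ is orientable, and the proof of (i) applies with integer coefficients.
\end{proof}

\section{Generalizations}
\noindent\textbf{1.} The retraction does not increase the distance to the origin. Indeed $\langle x,Y\rangle=\sum r_i>0$, and $x\perp\nu$ because $\Sigma$ is a cone. So $|\Pi(x+\nu)|\le|x|\le|x+\nu|$. For $h\ge4$, the proof of Theorem \ref{main}(i) therefore shows that $\Sigma$ also minimizes $\int\psi(|z|)\,d\mathcal H^n(z)$ for every continuous nondecreasing $\psi\geq0$. Weighted problems for determinantal varieties are studied in \cite{CX}.

\medskip
\noindent\textbf{2.} By Theorem \ref{main}, the only matrix Schubert varieties for which minimization modulo $2$ remains in question are vexillary ones with $h=3$. An example is the set of $5\times5$ matrices of rank at most $3$ whose first two columns are dependent. We have shown that all of them are stable and non-orientable. We expect them to minimize modulo $2$, as they do for $d=1$ by \cite{CJZ}, but we have not proved this. The map $\Pi$ does not suffice here: already for $d=1$ and $h=3$, formula (\ref{jac}) gives $J\Pi=\sqrt{1+t^2\Gamma}$.

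\end{document}
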